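\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\rms}{rms}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}

\begin{document}
\title{Signaling in zero-sum games is hard at every accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, unless $\mathrm{FPT}=\mathrm{W}[1]$, no polynomial-time algorithm for signaling in zero-sum games has any nontrivial additive guarantee: with payoffs in $\{0,1\}$, it is hard to tell value $1-\delta$ from value $\delta$. We also show that the known $N^{O(\log N/\epsilon^2)}$ running time for additive error $\epsilon$ is optimal. Under the $K\times K$ Clique Hypothesis, its exponent is tight up to an absolute constant for every fixed $\epsilon\le1/2$. Under the Satisfiability Hypothesis, it is tight up to a power $1-o(1)$, from constant down to inverse-polynomial $\epsilon$. None of our results assumes the Exponential Time Hypothesis.

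Finally, every constant multiplicative approximation is NP-hard even for non-negative payoffs, which answers a question of Rubinstein.
\end{abstract}

\section{Introduction}

Someone who knows the payoffs of a game can change its outcome just by choosing what to tell the players. Dughmi \cite{Dug14} isolated the computational side of this phenomenon in the following problem.

\begin{defn}[{\sc Zero-Sum Signaling}]
The input lists $M$ states of nature, a prior over them, and for each state a matrix of Alice's payoffs in a zero-sum game against Bob. A signaler, Sam, commits to a randomized map from states to public signals. After a signal, Alice gets the value of the expected game under the posterior. Sam wants to maximize her expected payoff, whose optimum is denoted $\OPT$. An \emph{$\epsilon$-approximation} outputs a scheme worth at least $\OPT-\epsilon$.
\end{defn}

Payoffs are in $[0,1]$ unless stated otherwise, so error $\epsilon=1$ is trivial. We write $N$ for the largest of the number of states and the numbers of actions of the two players.

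The sampling method of Cheng et al.\ \cite{CCDEHT15} gives an $\epsilon$-approximation in time $N^{O(\log N/\epsilon^2)}$, and also in time $(2/\epsilon)^{O(M)}\poly(N)$. Rubinstein \cite{Rub15} proved that for \emph{some small} constant $\epsilon$, time $N^{\tilde\Omega(\log N)}$ is necessary under the Exponential Time Hypothesis (ETH). This says nothing about large errors, nor about the factor $1/\epsilon^2$. Moreover, two refutations of ETH were announced in October 2026 \cite{OAI26,Ant26}. Our main result is a reduction directly from {\sc Clique}, with the largest possible gap.

\begin{thm}[Main Result]\label{thm:main}
For every constant $\delta>0$ there is a reduction that, given an $n$-vertex graph and an integer $k$, runs in time $(2^kn)^{O(1)}$ and outputs an instance of {\sc Zero-Sum Signaling} with payoffs in $\{0,1\}$ and $M\le 2^{O(k)}\log n$ states, such that $\OPT\ge1-\delta$ if the graph has a $k$-clique, and $\OPT\le\delta$ otherwise.
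\end{thm}

We apply it under three hypotheses that the announced algorithms leave standing \cite{MIT26,Mol26}: $\mathrm{FPT}\ne\mathrm{W}[1]$, the Satisfiability Hypothesis (SH), and the $K\times K$ Clique Hypothesis. The last two are stated in Section \ref{sec:prelim}.

\begin{cor}\label{cor:main}
Fix \emph{any} constant $\epsilon<1$.
\begin{enumerate}
\item If $\mathrm{FPT}\ne\mathrm{W}[1]$, there is no $\epsilon$-approximation in polynomial time, or even in time $2^{o(M)}\poly(N)$.\footnote{As in \cite{Mol26}, this $o(\cdot)$ is effective: given $j$, one can compute a point beyond which the exponent is at most $M/j$.}
\item Under SH, there is none in time $N^{(\log N)^{1-\gamma}}$, for any constant $\gamma>0$.
\item Under the $K\times K$ Clique Hypothesis, $\epsilon$-approximation requires time $N^{\Omega(\log N)}$.
\end{enumerate}
\end{cor}

The first and third bounds match the two algorithms above, up to constants in the exponent.

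Rubinstein also proved that a multiplicative $(1-\epsilon)$-approximation is NP-hard for some $\epsilon>0$. His games have payoffs of both signs, and he asked about non-negative payoffs.

\begin{thm}\label{thm:mult}
It is NP-hard to approximate {\sc Zero-Sum Signaling} within any constant factor, even with payoffs in $\{0,1\}$.
\end{thm}

\subsection{The price of accuracy}

Next we show that the quadratic dependence on $1/\epsilon$ is necessary. Call a function $\epsilon:\mathbb N\to(0,1)$ \emph{regular} if it is non-increasing, computable in time $\poly(N)$, and satisfies $\epsilon(2N)\ge\epsilon(N)/2$.

\begin{thm}\label{thm:range}
There is an absolute constant $a>0$ such that the following holds under SH. For every regular $\epsilon$ with $\epsilon(N)\ge N^{-a}$ for large $N$, and every constant $\gamma>0$, there is no $\epsilon(N)$-approximation in time $N^{(\log N/\epsilon(N)^2)^{1-\gamma}}$.
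\end{thm}

For fixed $\epsilon$ we can remove the loss in the exponent entirely.

\begin{thm}\label{thm:exact}
Under the $K\times K$ Clique Hypothesis, there is an absolute constant $\beta>0$ such that for no fixed $\epsilon\le1/2$ is there an $\epsilon$-approximation in time $N^{\beta\log N/\epsilon^2}$.
\end{thm}

\subsubsection*{Further discussion of the hypotheses}

All of these theorems come from unconditional reductions. Two gaps remain. From $\mathrm{FPT}\ne\mathrm{W}[1]$ alone we get a tight bound in terms of $M$, but only a superpolynomial bound in terms of $N$. And for vanishing $\epsilon$ we have Theorem \ref{thm:range}, but not the constant-factor precision of Theorem \ref{thm:exact}.

\subsection{Related work of Bhaskar et al.\ and Golowich}

Bhaskar et al.\ \cite{BCKS15} ruled out an additive FPTAS unless $\mathrm P=\mathrm{NP}$, and a PTAS under the planted clique conjecture. Their constant, like Rubinstein's, is small. (For its own small constant, Rubinstein's reduction still gives part 2 of Corollary \ref{cor:main}.) They conjectured that signaling is, up to a constant factor in the error, as hard as deciding whether a single good posterior exists. Lemma \ref{lem:prior} is a reduction of this kind. For the related problem of three-player minmax values, Hansen et al.\ \cite{HHMS08} gave a reduction from $k$-{\sc Clique} with gap $1/(4k^2)$.

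Golowich \cite{Gol26} recently proved lower bounds of the form $N^{(\log N/\epsilon^2)^{1-o(1)}}$ for free games (when $\epsilon\ge2^{-O(\sqrt{\log N})}$) and for approximate Nash equilibria. Theorem \ref{thm:range} is the analogue for signaling. Its proof shares his central idea of using blocks of unequal sizes and compressing the larger ones with a Hadamard-type code.

\subsection{Techniques}

Rubinstein's proof combines the PCP theorem with birthday repetition \cite{AIM14}. Theorem \ref{thm:main} uses neither. We write a purported clique as a matrix with $k$ rows, each of which encodes a vertex in $O(\log n)$ bits. The state of nature contains a few columns of this matrix. If the matrix is not a clique, Bob can name two offending rows in full, and his claim can be checked against nature's columns. This use of an opponent who points at the error comes from refereed games \cite{FK97}. Row and column encodings also appear in parameterized inapproximability \cite{KLM19,Lin21}.

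\paragraph{The challenge}
A posterior need not describe one matrix. It may mix many of them, so that no accusation is true very often. We therefore make Alice guess a hash of every column. A single guess then determines a whole matrix, as in the decoding of direct products \cite{IJKW10}, and constantly many such matrices explain almost all of her winnings. Bob accuses all of them at once. To keep Alice's choice of hash function spread out, we use Alth\"ofer's gadget \cite{Alt94}.

For small $\epsilon$, the witness is $p\approx1/\epsilon^2$ times longer. One entry of a Hadamard transform has correlation $1/\sqrt p$ with each of $p$ bits, and Parseval's identity limits cheating (compare \cite{CNN11,Gol26}). This controls most of the bits, which is enough when we start from a PCP. In Theorem \ref{thm:exact} we start from {\sc Clique}, and must control \emph{every} vertex. For this we use the zigzag codes of Tamo, Wang and Bruck \cite{TWB13}, in which each vertex can be read from many disjoint short views.

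\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, algorithms are deterministic, and $\avg$ denotes a uniform average. The value of an explicit scheme can be computed by linear programming. Hence an $\epsilon$-approximation resolves any gap in $\OPT$ that is larger than $\epsilon$.

\subsubsection*{Hypotheses}

\begin{hypothesis}[SH \cite{SH90}, in the form of \cite{MIT26}]
For no constant $\gamma>0$ can 3SAT on formulas of size $s$ be solved in time $2^{O(s^{1-\gamma})}$.
\end{hypothesis}

In $K\times K$ {\sc Clique}, the vertices form a $K\times K$ grid and we look for a clique with one vertex in each row.

\begin{hypothesis}[$K\times K$ Clique Hypothesis]
For some constant $c>0$, $K\times K$ {\sc Clique} cannot be solved in time $2^{cK\log K}$.
\end{hypothesis}

Szeider proposed this hypothesis in the form that excludes time $2^{o(K\log K)}$; see \cite[Section 1.1]{Mol26}. That form is enough to exclude time $N^{o(\log N)}$ in Corollary \ref{cor:main}.

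\begin{lem}[Standard grouping]\label{lem:group}
3SAT of size $s$ reduces to {\sc Clique} with $k,\log n=O(\sqrt s)$. For fixed $p\ge1$ and large $K$, $K\times K$ {\sc Clique} reduces to {\sc Clique} with $k\le p\log n$ and $p\log^2n=O(K\log K)$, where the implied constant is absolute. Both reductions take time $n^{O(1)}$.
\end{lem}
\begin{proof}
Split the clauses, or the rows, into $k$ nearly equal groups, where $k=\lceil\sqrt s\rceil$ or $k=\lceil\sqrt{pK\log K}\rceil$. Create a vertex for each solution of each group, and join compatible solutions of different groups. Add isolated vertices if necessary.
\end{proof}

\subsubsection*{PCP theorems}

A 2CSP consists of variables over a finite alphabet and constraints on pairs of them. Its value is the largest fraction of constraints that one assignment satisfies.

\begin{thm}[Dinur \cite{Din07}, as stated in \cite{Rub15}]\label{thm:pcp}
A 3SAT formula of size $s$ can be mapped in polynomial time to a 2CSP with $m\le s\cdot\poly(\log s)$ constraints, constant alphabet and constant degree. Its value is $1$ if the formula is satisfiable and $1-\Omega(1)$ otherwise.
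\end{thm}

\begin{thm}[PCP theorem with parallel repetition \cite{Raz98}]\label{thm:raz}
For every $\gamma>0$ it is NP-hard to distinguish value $1$ from value at most $\gamma$, for 2CSPs with constant alphabet on biregular bipartite graphs.
\end{thm}

\subsubsection*{The sampling algorithm}

We recall why the upper bounds hold. Replace each posterior of an optimal scheme by the empirical distribution of $r$ samples from it. The new posteriors still average to the prior, so they define a scheme. If Alice keeps her old strategy, her expected loss is $O(\sqrt{\log N/r})$ by Hoeffding's maximal inequality. It is also at most $\sqrt{M/r}$, which bounds the expected $\ell_1$ error. So $r=O(\min\{\log N,M\}/\epsilon^2)$ suffices, and a linear program over the at most $\binom{M+r}{r}$ empirical distributions finds the scheme.

\subsubsection*{Finding a good code}

\begin{lem}\label{lem:code}
Let $q,I\ge2$, $\beta>0$ and $T=\lceil\beta^{-2}\ln(qI)\rceil$. In time $\poly(I,q^T)$ we can find $I$ words in $\Z_q^T$ such that the difference of any two takes each value in at most $(1/q+\beta)T$ coordinates.
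\end{lem}
\begin{proof}
Choose the words greedily. By Hoeffding's inequality, a random word conflicts with the previous ones with probability at most $qIe^{-2\beta^2T}<1$.
\end{proof}

We call the case $q=2$, $\beta=1/4$ a \emph{balanced code}. Its length is $O(\log I)$ and its relative distances lie in $[1/4,3/4]$.

\subsubsection*{How to bound a list}

\begin{lem}\label{lem:list}
A family of events, each of probability at least $\delta$, whose pairwise intersections have probability at most $\delta^2/5$, has at most $2/\delta$ members.
\end{lem}
\begin{proof}
Otherwise take $r=\lceil2/\delta\rceil\le3/\delta$ of them. Their union has probability at least $r\delta-r^2\delta^2/10>1$.
\end{proof}

\section{Additive hardness}

We prove Theorem \ref{thm:main} with $2\delta$ in place of $\delta$. We may assume that $k\ge2$ and that $\delta\le1/4$ is rational.

\subsubsection*{Construction overview}

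Sam announces a matrix whose rows name the vertices of a clique. Nature's state is a tuple of columns of this matrix. Each vertex has several names, which lets Sam fit the matrix to whatever state he sees. Alice guesses a hash of every column. Bob bans some hash functions and makes a constant number of accusations.

\subsubsection*{Formal construction}

Set $R=\lceil(2/\delta)\ln(1/\delta)\rceil$ and $\beta=\delta/(3R)$. Choose $m\ge2$ with $(7/8)^m\le\beta$, and let $q=\lceil8m/\delta^3\rceil$. These are all constants.

\paragraph{Names}
Assign to each vertex $v$ a word $\lambda(v)\in\{0,1\}^{\ell_0}$ of a balanced code. Let $\cC=[m]\times[\ell_0]$ be the set of \emph{columns}. It has $m$ \emph{parts} and size $\ell=m\ell_0=O(\log n)$. A \emph{name} of $v$ is a string in $\{0,1\}^{\cC}$ whose restriction to each part is $\lambda(v)$ or its complement. Names of different vertices differ in at least $\ell/4$ places.

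\paragraph{Probes}
A \emph{probe} is a tuple $(c_1,\dots,c_m)$ with $c_j$ in the $j$-th part. We construct a list of $J=\lceil\ell/\beta\rceil$ probes such that
\begin{equation}\label{eq:probe}
\text{every $D\subseteq\cC$ with $|D|\ge\ell/8$ is disjoint from at most $3\beta J$ probes of the list.}
\end{equation}
By the AM--GM inequality, a random probe misses such a $D$ with probability at most $(7/8)^m\le\beta$. So we can add probes one at a time, each multiplying $\sum_D2^{\#\{\text{probes missing }D\}}$ by at most $1+\beta$. The final sum is at most $2^\ell(1+\beta)^J\le2^{3\beta J}$, which gives (\ref{eq:probe}).

\paragraph{States of nature}
Nature draws a probe $(c_1,\dots,c_m)$ from the list and vectors $w_1,\dots,w_m\in\{0,1\}^k$, uniformly and independently. Thus $M=J2^{km}$.

\paragraph{Strategies}
Lemma \ref{lem:code} gives $T=O(k)$ functions $h_t:\{0,1\}^k\to\Z_q$ such that any two distinct inputs collide under at most $2T/q$ of them. Alice chooses $(t,s)\in[T]\times\Z_q^{\cC}$.

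An \emph{accusation} is a tuple $(i,i',u,u')$, with $i\ne i'$ in $[k]$ and $u,u'\in\{0,1\}^{\cC}$, subject to one condition. There must be no edge $vv'$ such that $u$ is at distance less than $\ell/8$ from a name of $v$, and $u'$ is at distance less than $\ell/8$ from a name of $v'$. Bob chooses a set $S\subseteq[T]$ with $|S|\le\delta T$, and at most $R$ accusations.

\paragraph{Payoffs}
An accusation \emph{sticks} if $(w_j)_i=u(c_j)$ and $(w_j)_{i'}=u'(c_j)$ for all $j\in[m]$. Alice gets $1$ if
\[
t\notin S,\qquad s(c_j)=h_t(w_j)\text{ for all }j,\qquad\text{and no accusation sticks.}
\]
Otherwise she gets $0$. The instance can be written down in time $(2^kn)^{O(1)}$.

\subsubsection*{Completeness}

\begin{lem}
If the graph has a $k$-clique, then $\OPT\ge1-2\delta$.
\end{lem}
\begin{proof}
Fix a clique $v_1,\dots,v_k$. For each state there is exactly one $k\times\cC$ matrix $X$ whose $i$-th row is a name of $v_i$ and whose columns satisfy $X_{c_j}=w_j$ for all $j$. Sam announces it. For each probe, the map $(w_1,\dots,w_m)\mapsto X$ is a bijection onto the same set of matrices. So given $X$, the probe is still uniform.

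Alice picks $t$ uniformly and sets $s(c)=h_t(X_c)$. Her hashes are always correct, and $t\in S$ with probability at most $\delta$. Since $v_iv_{i'}$ is an edge, in any accusation one of $u,u'$ differs from the corresponding row of $X$ in at least $\ell/8$ columns. By (\ref{eq:probe}), the accusation sticks with probability at most $3\beta$. Alice loses with probability at most $\delta+3\beta R=2\delta$.
\end{proof}

\subsubsection*{Soundness}

\begin{lem}
If the graph has no $k$-clique, then every posterior has value at most $2\delta$.
\end{lem}
\begin{proof}
Fix a posterior $\mu$ and a mixed strategy $\x$ for Alice. Bob takes $S$ to be the set of those $t$ that she plays with probability more than $1/(\delta T)$. For $c\in\cC$ and $w\in\{0,1\}^k$, consider the set of actions
\[
E(c,w)=\{(t,s):t\notin S,\ s(c)=h_t(w)\}.
\]
For $w\ne w'$ we have
\begin{equation}\label{eq:overlap}
\x\big(E(c,w)\cap E(c,w')\big)\le\frac{2T}{q}\cdot\frac1{\delta T}\le\frac{\delta^2}{4m}.
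\end{equation}
Call $w$ \emph{popular at $c$} if $\x(E(c,w))\ge\delta$. By Lemma \ref{lem:list}, at most $2/\delta$ vectors are popular at each $c$.

\paragraph{From actions to matrices}
For an action $\alpha$, define a $k\times\cC$ matrix $X^\alpha$ as follows. Its column $c$ is a vector $w$ that is popular at $c$ and has $\alpha\in E(c,w)$, and is zero if there is no such vector. Say that a matrix $X$ \emph{explains} a state if $X_{c_j}=w_j$ for all $j$. Call a state \emph{heavy} if $\x(\bigcap_jE(c_j,w_j))\ge\delta$.

In a heavy state, each $w_j$ is popular at $c_j$. So $X^\alpha$ explains the state whenever $\alpha\in\bigcap_jE(c_j,w_j)$ and $\alpha$ avoids $E(c_j,w')$ for every $j$ and every other $w'$ popular at $c_j$. By (\ref{eq:overlap}), for $\alpha\sim\x$ this has probability at least
\[
\delta-m\cdot\frac2\delta\cdot\frac{\delta^2}{4m}=\frac\delta2 .
\]
Draw $R$ actions independently from $\x$. A given heavy state is explained by none of their matrices with probability at most $(1-\delta/2)^R\le\delta$. We can therefore fix $R$ matrices such that the unexplained heavy states have $\mu$-measure at most $\delta$.

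\paragraph{Bob's accusations}
In every $k\times\cC$ matrix, some two rows, together with their indices, form an accusation. Indeed, each row is at distance less than $\ell/8$ from the names of at most one vertex. If no pair of rows formed an accusation, these vertices would exist and be pairwise adjacent.

Bob takes one such accusation from each of the $R$ matrices. In every explained state, some accusation sticks. In a state that is not heavy, Alice wins with probability less than $\delta$. The remaining states have measure at most $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Use Theorem \ref{thm:main} with $1-2\delta>\epsilon$. For part 1, we have $M\le g(k)\log n$ for a computable $g$. The $o(M)$ exponent is at most $M/g(k)\le\log n$, unless $M$ is below a bound computable from $k$. In both cases we solve {\sc Clique} in FPT time. Parts 2 and 3 follow from Lemma \ref{lem:group} with $p=1$, since then $\log^2N=O(s)$ and $\log^2N=O(K\log K)$, respectively.
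\end{proof}

\section{Small errors are harder}\label{sec:small}

We prove Theorem \ref{thm:range} using two gadgets, both of which return in Section \ref{sec:exact}.

\subsubsection*{Removing the prior}

A \emph{test system} consists of a set of states, a set of actions, and a list of \emph{tests}. Each test is a function from state--action pairs to $[-1,1]$. Let $\mu$ be a distribution on states and $\x$ an independent distribution on actions. We say that $(\mu,\x)$ \emph{passes with slack $\eta$} if every test has expectation at least $-\eta$. The first gadget adapts the random shift of \cite{Rub15}.

\begin{lem}\label{lem:prior}
Given a list of test systems on the same states and actions, we can construct in polynomial time a signaling instance, with payoffs in $[-1,1]$, that has the following properties. If some system can be passed with slack $0$, then $\OPT\ge0$. If no system can be passed with slack $\eta\le1$, then $\OPT\le-\eta/21$.
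\end{lem}
\begin{proof}
Identify the states with $\Z_M$, and add zero tests so that all systems have equally many. A \emph{key} is a pair $P=(\kappa,\sigma)$, where $\kappa$ is one of the systems and $\sigma\in\Z_M$. Encode the keys by a balanced code $(h_t(P))_{t\in[T]}\in\{\pm1\}^T$.

Nature draws $(\theta',t,z)\in\Z_M\times[T]\times\{\pm1\}$ uniformly. Alice chooses an action $\alpha$, a key $P=(\kappa,\sigma)$ and a sign $\pi$. Bob has three kinds of actions:
\begin{itemize}
\item an index $j$, which pays Alice the $j$-th test of system $\kappa$ evaluated at $(\theta'-\sigma,\alpha)$;
\item one action that pays her $-\mathbf 1\{z\ne\pi h_t(P)\}$;
\item a set $S\subseteq[T]$, which pays her $|S|/T-\mathbf 1\{t\in S\}$.
\end{itemize}
Since $T$ is logarithmic, the instance has polynomial size.

Suppose that $(\mu,\x)$ passes system $\kappa$ with slack $0$. Sam draws $\theta\sim\mu$ and announces $P=(\kappa,\theta'-\theta)$ and $\pi=zh_t(P)$. This signal is independent of $(\theta,t)$. Alice repeats the signal and draws $\alpha\sim\x$, which guarantees her $0$.

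Conversely, suppose that under some posterior Alice can guarantee $-\eta'$, where $\eta'=\eta/21$. Then $t$ is $\eta'$-close to uniform in total variation, and $z\ne\pi h_t(P)$ with probability at most $\eta'$. Two distinct pairs $(P,\pi)$ give different values of $\pi h_t(P)$ with probability at least $1/4-\eta'\ge1/5$ over $t$. Hence two independent draws of Alice's pair differ with probability at most $10\eta'$, and some pair has probability at least $1-10\eta'$. Conditioning on that pair changes each expected payoff by at most $20\eta'$. So its system is passed with slack $21\eta'=\eta$.
\end{proof}

\subsubsection*{How to measure energy}

Let $p$ be a power of $4$ and $\A=\F_2^{\log p}$. Let $\chi(a,b)=(-1)^{\langle a,b\rangle}$ and $H=\chi/\sqrt p$, so that $H$ is symmetric and orthogonal. The \emph{columns} are now $\cC=[G]\times\A$, arranged in $G$ \emph{groups} of size $p$. For $v\in\mathbb R^{\A}$ and $z\in\mathbb R^{\cC}$, write
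\[
\rms(v)=\Big(\avg_a v_a^2\Big)^{1/2},\qquad\|z\|=\avg_g\rms(z_g).
\]
We let $H$ act on $\mathbb R^{\cC}$ group by group. This preserves $\|\cdot\|$.

Alice's actions are pairs $(c,w)\in\cC\times\Sigma$. For each $t\in[T]$ we are given an involution $\rho_t$ of $\cC$ and a function $f_t:\cC\times\Sigma\to[-1,1]$. For a mixed strategy $\x$, define
\[
D(c)=Gp\cdot\Pr[c],\qquad m_t(c)=\E[f_t(c,w)\mid c],\qquad d_t=\tfrac12(m_t+m_t\circ\rho_t).
\]
When $\Pr[c]=0$, we fix an arbitrary conditional distribution of $w$. The \emph{energy} of $\x$ is $Q(\x)=\avg_{t,c}d_t(c)^2$. For $X\in\Sigma^{\cC}$, the strategy $\x_X$ plays $(c,X_c)$ with $c$ uniform.

\begin{lem}\label{lem:energy}
For every rational $\eta\in(0,1)$ there is $\eta'>0$, depending only on $\eta$, with the following property. Given the data above and $Q_0\in[0,1]$, we can construct in time $(p|\Sigma|2^{G+T})^{O_\eta(1)}$ a list of test systems, with common states and with actions $\cC\times\Sigma$, such that:
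\begin{enumerate}
\item If $Q(\x_X)\ge Q_0$, then some $(\mu,\x_X)$ passes one of the systems with slack $0$.
\item If $(\mu,\x)$ passes one of them with slack $\eta'/\sqrt p$, then $Q(\x)\ge Q_0-\eta$ and $\|D-1\|\le\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal S\subseteq\{\pm1\}^{\A}$ be a $4$-wise independent family of size $p^{O(1)}$. For uniform $\sigma\in\mathcal S$ we have $\E\langle\sigma,v\rangle^2=p\rms(v)^2$ and $\E\langle\sigma,v\rangle^4\le3p^2\rms(v)^4$. By H\"older's inequality,
\begin{equation}\label{eq:khin}
\E|\langle\sigma,v\rangle|\ge\tfrac12\sqrt p\,\rms(v).
\end{equation}
Let $B=\lceil\sqrt{8/\eta}\rceil$. A state is a triple $(t,b,s)$, where $t\in[T]$, $b\in\A$, and $s\in[-B,B]^G$ has entries that are multiples of $1/B$.

\paragraph{Uniformity tests}
For all $\sigma\in\mathcal S$ and $\xi\in\{\pm1\}^G$, include the test $\frac12(\avg_{g',a'}\xi_{g'}\sigma_{a'}-\xi_g\sigma_a)$, where $c=(g,a)$ is Alice's column. If $c$ is uniform, these tests have mean $0$. If they are passed with slack $\eta'/\sqrt p$, the worst $\xi$ gives $\avg_g|\langle\sigma,D_g-1\rangle|\le2\eta'\sqrt p$ for every $\sigma$. Then (\ref{eq:khin}) yields $\|D-1\|\le4\eta'$.

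Include the same tests for $\rho_t(c)$, for each fixed $t$, and for the state's index $(t,b)\in[T]\times\A$. They enforce $\|D\circ\rho_t-1\|\le4\eta'$ and $\|D'-1\|\le4\eta'$, where $D'(t,b)=Tp\cdot\Pr_\mu[t,b]$.

\paragraph{The energy test}
There is one system for each $\sigma\in\mathcal S$. Put $u(g,a)=s_g\chi(b,a)\sigma_a$. Besides the uniformity tests, the system contains $\psi/(B+1)^2$, where
\[
\psi=\big(u(c)+u(\rho_tc)\big)f_t(c,w)-\frac{\avg_gs_g^2+Q_0-\eta/2}{\sqrt p}.
\]
Let $F_t=\frac12(Dm_t+(Dm_t)\circ\rho_t)$. Write $\hat F_{t,g}=H(\sigma F_{t,g})$, where the product with $\sigma$ is entrywise, and define $\hat d_{t,g}$ in the same way. Taking the expectation over $\x$ first, we get
\begin{equation}\label{eq:score}
\sqrt p\,\E\psi=\E_\mu\avg_g\big(2s_g\hat F_{t,g}(b)-s_g^2\big)-Q_0+\eta/2 .
\end{equation}
By Parseval's identity, $\avg_{t,g,b}\hat d_{t,g}(b)^2=Q(\x)$.

For part 1, we have $F_t=d_t$. Let $(t,b)$ be uniform, and let $s_g$ be the allowed value nearest to $\hat d=\hat d_{t,g}(b)$. Then $2s_g\hat d-s_g^2=\hat d^2-(s_g-\hat d)^2$, and $(s_g-\hat d)^2\le(1+\hat d^4)/B^2$. Since $\E_\sigma\hat d^4\le3$, for some $\sigma$ the average loss is at most $4/B^2\le\eta/2$. For that $\sigma$, (\ref{eq:score}) is non-negative.

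For part 2, the uniformity tests give $\|F_t-d_t\|\le4\eta'$, and in particular $\|F_t\|\le2$. Let $V_t(b)\ge0$ be the maximum over $s$ of $\avg_g(2s_g\hat F_{t,g}(b)-s_g^2)$. Then
\[
V_t(b)\le2B\avg_g|\hat F_{t,g}(b)|,\qquad V_t(b)\le\avg_g\big(\hat d_{t,g}(b)^2+2B|\hat F_{t,g}(b)-\hat d_{t,g}(b)|\big).
\]
The first bound gives $\rms(V_t)\le4B$. The second gives $\avg_{t,b}V_t(b)\le Q(\x)+8B\eta'$. By Cauchy--Schwarz,
\[
\E_\mu V_t(b)\le\avg_{t,b}V_t(b)+4B\|D'-1\|\le Q(\x)+24B\eta'.
\]
With (\ref{eq:score}), this gives $Q(\x)\ge Q_0-\eta/2-((B+1)^2+24B)\eta'$. Now choose $\eta'$ small enough.
\end{proof}

\subsubsection*{Formal construction}

Start from the 2CSP of Theorem \ref{thm:pcp}, with $m$ constraints. We may assume that each constraint can be satisfied on its own. A \emph{label} for a constraint is a pair of values that satisfies it. For every two constraints that share a variable, and every possible value of that variable, create a \emph{link} between them. The link \emph{agrees} if their labels give the same answer to the question ``does the variable take this value?'' Each constraint has at most $\Delta=O(1)$ links.

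If the 2CSP is satisfiable, some labeling makes all links agree. Otherwise, every labeling leaves $\Omega(m)$ links in disagreement. To see this, give each variable the value claimed by one of its constraints. Every violated constraint then has a disagreeing link.

Let $p\le m$ be a power of $4$, and set $G=\lceil\sqrt{m/p}\rceil+\Delta+1$. Color the constraints with $\Delta+1$ colors so that linked ones differ, and cut the color classes into blocks of size at most $G$. There are at most $m/G+\Delta+1\le Gp$ blocks. Identify them with columns, adding empty blocks if necessary. A symbol $w\in\Sigma$ specifies labels for a block, so $|\Sigma|=2^{O(G)}$.

Greedily color the links with $T=2\Delta G$ colors, so that each color forms a matching on the blocks. Let $\rho_t$ swap the two ends of each link of color $t$. Let $f_t(c,w)=\pm1$ be the answer that $w$ gives to the link of color $t$ at block $c$. If there is no such link, set $\rho_t(c)=c$ and $f_t(c,w)=0$. Then
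\[
Q(\x_X)=\frac{2\cdot\#\{\text{links that agree under }X\}}{TGp},\qquad TGp=\Theta(m).
\]
Let $Q_0$ be the value of this expression when all links agree. Apply Lemma \ref{lem:energy} with a small absolute constant $\eta$, then apply Lemma \ref{lem:prior}, and rescale the payoffs to $[0,1]$.

\subsubsection*{Completeness and soundness}

\begin{lem}\label{lem:range}
The construction has size at most $(p2^{\sqrt{m/p}})^{O(1)}$, and the optima for satisfiable and unsatisfiable formulas are separated by a known gap of width $a_0/\sqrt p$. Both $a_0>0$ and the implied constant are absolute.
\end{lem}
\begin{proof}
If the formula is satisfiable, some $X$ has $Q(\x_X)=Q_0$. Otherwise, take any $\x$ and draw the symbols $X_c$ independently from its conditional distributions. By Jensen's inequality, $Q(\x)\le\E\,Q(\x_X)\le Q_0-\Omega(1)<Q_0-\eta$. The two gadgets now give the claim.
\end{proof}

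\begin{proof}[Proof of Theorem \ref{thm:range}]
If $\epsilon(N)\ge a_0$ for all $N$, use Corollary \ref{cor:main}. Otherwise, $\epsilon(N)<a_0$ for all large $N$. Let $N$ be the least power of two with $(\log N/\epsilon(N))^2\ge C_1m$, where $C_1$ is a large constant. By regularity, $(\log N/\epsilon(N))^2=O(m)$.

Let $p$ be the largest power of $4$ with $a_0/\sqrt p>\epsilon(N)$. For large $m$ we have $p\le m$, $p\le N^{2a}$, and $\sqrt{m/p}\le2\log N/(a_0\sqrt{C_1})$. So if $a$ is small and $C_1$ is large, the instance of Lemma \ref{lem:range} has size at most $N$. Pad it to size $N$ by duplicating actions. An algorithm with the stated running time decides the formula in time
\[
2^{O(m^{1-\gamma}\log^\gamma N)}\le2^{O(m^{1-\gamma/2})},
\]
where we may assume $\gamma<1$. This contradicts SH.
\end{proof}

\section{The exact exponent}\label{sec:exact}

\begin{thm}\label{thm:clique}
There are absolute constants $a_1,A>0$ such that the following holds for every fixed power $p$ of $4$ and all sufficiently large $n$. {\sc Clique} on $n$ vertices with $k\le p\log n$ reduces in time $n^A$ to {\sc Zero-Sum Signaling} with gap $a_1/\sqrt p$.
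\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $a_1\le\epsilon\le1/2$, use Corollary \ref{cor:main} with error $1/2$. For $\epsilon<a_1$, take the largest $p$ with $a_1/\sqrt p>\epsilon$, so that $1/\epsilon^2=O(p)$. By Lemma \ref{lem:group}, time $N^{\beta\log N/\epsilon^2}$ solves $K\times K$ {\sc Clique} in time $2^{O(\beta p\log^2n)}=2^{O(\beta K\log K)}$ for large $K$. The implied constants are absolute.
\end{proof}

\subsubsection*{Construction overview}

We keep the notation of Section \ref{sec:small}. The witness has $L=\lceil\log n\rceil$ rows, each of which encodes $p$ vertices as a string of signs. Alice holds a column of the Hadamard transform of this matrix. Bob can then test one coordinate from each group, with advantage $1/\sqrt p$.

Alice may try to hide a vertex by making its coordinates close to zero. The energy test fixes the Euclidean norm of each row, and Bob punishes large coordinates. So most coordinates in each row must be close to $\pm1$. The code then lets us recover every vertex of the row.

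Throughout, $C$ is a large absolute integer, $\zeta=C^{-2}$, and $\Gamma$ is the set of multiples of $C^{-3}$ in $[-C,C]$.

\subsubsection*{Keeping the transform bounded}

Payoffs must be bounded, so we first approximate a typical sign vector by the transform of a bounded vector. The argument follows Rothvoss's method in discrepancy theory \cite{Rot17}. It uses two facts about a vector $Z$ of independent $\mathcal N(0,\sigma^2)$ variables. By \v Sid\'ak's inequality \cite{Sid67}, the probability that $|\langle v_i,Z\rangle|\le C$ for all $i$ is at least the product of the individual probabilities. By Gaussian concentration, $\Pr[f(Z)\le\E f(Z)-r]\le e^{-r^2/2\sigma^2}$ for every $1$-Lipschitz $f$.

\begin{lem}\label{lem:shape}
If $C$ is large enough, then for every $p$ there is a randomized map from $\omega\in\{\pm1\}^{\A}$ to $y\in\Gamma^{\A}$ such that, for uniform $\omega$ and every $a\in\A$, we have $\E((Hy)_a-\omega_a)^4\le\zeta^4/2$.
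\end{lem}
\begin{proof}
Let $\mathcal K=\{z:\|z\|_\infty\le C,\ \|Hz\|_\infty\le C\}$, and let $\dist$ denote Euclidean distance. Take $\sigma^2=\pi/2$ and $\omega=\mathrm{sign}(Z)$, so that $\E[Z\mid\omega]=\omega$. \v Sid\'ak's inequality gives
\[
\Pr[Z\in\mathcal K]\ge(1-2e^{-C^2/\pi})^{2p}\ge\exp(-8pe^{-C^2/\pi}).
\]
Concentration with $r=\E\dist(Z,\mathcal K)$ then gives $r^2\le8\pi pe^{-C^2/\pi}$. Since $\mathcal K$ is convex, Jensen's inequality gives $\E\dist(\omega,\mathcal K)\le r$.

Let $z$ be the point of $\mathcal K$ nearest to $\omega$. As $0\in\mathcal K$, the distance is at most $\sqrt p$, so its square has mean at most $r\sqrt p\le6pe^{-C^2/2\pi}$. The set $\mathcal K$ is invariant under translations of $\A$, so all coordinates of $z-\omega$ have the same distribution. They are bounded by $C+1$, and therefore $\E(z_a-\omega_a)^4\le6(C+1)^2e^{-C^2/2\pi}$.

Obtain $y$ by rounding the coordinates of $Hz$ to adjacent points of $\Gamma$, independently and without bias. Then $\E((Hy)_a-z_a)^4\le3C^{-12}$. Minkowski's inequality finishes the proof.
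\end{proof}

\subsubsection*{A code with many disjoint views}

Let $\Lambda=p^p\Lambda_0$ be the least multiple of $p^p$ that is at least $3L$, and let $G=2\Lambda$. For large $n$, $G\le7L$. A \emph{word} is a function $W:\A^p\times[\Lambda_0]\to\F_2$, so it has $\Lambda$ bits. The \emph{positions} are the triples $(\nu,\alpha,d)$ with $\nu\in[p]\sqcup\A$, $\alpha\in\A^p$ and $d\in[\Lambda_0]$. As in zigzag codes \cite{TWB13}, we encode $p$ words $W_1,\dots,W_p$ by
\[
\Enc(j,\alpha,d)=W_j(\alpha,d)\quad(j\in[p]),\qquad\Enc(b,\alpha,d)=\sum_{j}W_j(\alpha+be_j,d)\quad(b\in\A).
\]
Here $\alpha+be_j$ adds $b$ to the $j$-th coordinate of $\alpha$.

The \emph{view} $(i,a)$ is the set of the $G$ positions with $\alpha_i=a$. For each $i$, the $p$ views partition the positions. Each of them determines all of $W_i$, because
\[
W_i(\alpha+be_i,d)=\Enc(b,\alpha,d)+\sum_{j\ne i}\Enc(j,\alpha+be_j,d)\qquad(\alpha_i=a,\ b\in\A).
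\]
Let $\Dec_{i,a}:\F_2^G\to\F_2^\Lambda$ be this linear map.

The \emph{groups} are the orbits of the maps $\alpha\mapsto\alpha+(b,\dots,b)$. Every view meets every group exactly once. We identify the positions with $\cC=[G]\times\A$ by recording the group and $\alpha_1$.

Fix a family of $G^{O(p)}=2^{o(\Lambda)}$ \emph{masks} in $\F_2^{\cC}$ such that the restrictions of a random mask to the groups are uniform and pairwise independent. Greedily assign to each vertex a word $\lambda(v)$, so that for $v\ne v'$ the sum $\lambda(v)+\lambda(v')$ is never of the form $\Dec_{i,a}(e+\tau+\tau')$. Here $e$ has weight at most $G/20$, and $\tau,\tau'$ are masks restricted to the view $(i,a)$. This is possible because $n\le2^{\Lambda/3}$, while the number of forbidden sums is at most $2^{0.29G+o(\Lambda)}=2^{0.58\Lambda+o(\Lambda)}$.

A string $u$ on the view $(i,a)$ is a \emph{name} of $v$ if $\Dec_{i,a}(u+\tau)=\lambda(v)$ for some mask $\tau$. By construction, names of different vertices on the same view are at distance more than $G/20$. From now on we write bits as signs.

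\subsubsection*{Formal construction}

Choose $k$ \emph{slots} $(r,i)\in[L]\times[p]$. Let $\Sigma=\Gamma^L$. Apply Lemma \ref{lem:energy} with $Q_0=1$, with every $\rho_t$ the identity, and with $f_t(c,w)\in\{\pm1\}$ the $t$-th bit of a balanced encoding of $w$. Thus $T=O(L)$. The constant $\eta$ will be chosen small in terms of $C$.

For a strategy $\x$ and a row $r$, define
\[
\bar y_r(c)=D(c)\,\E[w_r\mid c],\qquad z_r=H\bar y_r .
\]
Write Alice's column as $c=(g,a)$. For any $S\subseteq[G]$, indices $a_g\in\A$ and signs $\xi_g$,
\begin{equation}\label{eq:linear}
\frac1G\sum_{g\in S}\xi_gz_r(g,a_g)=\sqrt p\ \E\big[\mathbf 1\{g\in S\}\,\xi_g\,\chi(a_g,a)\,w_r\big].
\end{equation}
We add the following inequalities to every system.

\paragraph{Norm}
For each row $r$: $\ \E w_r^2\ge1-2\zeta$.

\paragraph{Size}
For each row $r$, each $0\le j\le\log p$, each tuple $J\in\A^{2^j}$, each $S\subseteq[G]$ with $|S|\le\lceil G/(j+1)\rceil$, and all choices of $a_g\in J$ and signs $\xi_g$ for $g\in S$:
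\[
\frac1G\sum_{g\in S}\xi_gz_r(g,a_g)\le\frac{|S|}G+2^{\lceil j/4\rceil}\zeta .
\]

\paragraph{Edge}
Take distinct slots $(r,i),(r',i')$ and sign strings $u,u'$ on views $(i,a),(i',a')$. Suppose there is no edge $vv'$ such that $u$ is within distance $G/40$ of a name of $v$ and $u'$ is within distance $G/40$ of a name of $v'$. Then we require
\[
\frac{\langle u,z_r\rangle+\langle u',z_{r'}\rangle}G\le2-\frac1{20}+2\zeta,
\]
where each inner product is taken over its view.

\medskip
By (\ref{eq:linear}), a Size or Edge inequality divided by $\sqrt p$ says that a function of Alice's action, bounded by $2C+3$, has non-negative mean. A Norm inequality says the same of a function bounded by $C^2$. After scaling, these functions are tests. If the constant $\eta'$ is small enough in terms of $C$, passing with slack $\eta'/\sqrt p$ implies each inequality up to an additive error $\zeta$.

There are $O_p(L^24^G)$ inequalities. For large $n$, the whole construction therefore takes time $n^{O(1)}$ with an absolute exponent. Theorem \ref{thm:clique} follows from Lemma \ref{lem:prior} and the next two lemmas.

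\subsubsection*{Completeness}

\begin{lem}
If the graph has a $k$-clique, then some system can be passed with slack $0$.
\end{lem}
\begin{proof}
Place the clique in the slots, and arbitrary vertices in the rest of $[L]\times[p]$. For each row $r$, encode the words of its $p$ vertices and add a random mask. Call the result $\omega_r\in\{\pm1\}^{\cC}$. Apply Lemma \ref{lem:shape} to each group, with independent rounding, to get $y_r\in\Gamma^{\cC}$.

Along any view, the $G$ values of $(Hy_r-\omega_r)^4$ are pairwise independent, have mean at most $\zeta^4/2$, and are bounded by a function of $p$ and $C$. There are only $p^2$ views. By Chebyshev's inequality, for large $n$ we can fix the mask and the rounding so that
\begin{equation}\label{eq:honest}
\text{the average of $(Hy_r-\omega_r)^4$ over every view is at most $\zeta^4$.}
\end{equation}

Let $X_c=(y_r(c))_{r\in[L]}$. For the strategy $\x_X$ we have $Q=1$ and $z_r=Hy_r$. So by Lemma \ref{lem:energy}, only the added inequalities remain to be checked.

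Norm holds because $\E w_r^2=\avg z_r^2\ge(1-\zeta)^2$. Size holds because, by (\ref{eq:honest}) for the views $(1,a)$,
\[
\avg_g\max_{a\in J}|z_r-\omega_r|(g,a)\le\Big(\sum_{a\in J}\avg_g(z_r-\omega_r)^4(g,a)\Big)^{1/4}\le2^{j/4}\zeta .
\]
For Edge, the restrictions of $\omega_r$ and $\omega_{r'}$ to the two views are names of adjacent vertices. So one of $u,u'$ differs from the corresponding restriction in more than $G/40$ places. With $\omega$ in place of $z$, the left side is thus at most $2-1/20$. By (\ref{eq:honest}), returning to $z$ adds at most $2\zeta$.
\end{proof}

\subsubsection*{Soundness}

\begin{lem}
If some system can be passed with slack $\eta'/\sqrt p$, then the graph has a $k$-clique.
\end{lem}
\begin{proof}
Lemma \ref{lem:energy} gives $Q(\x)\ge1-\eta$ and $\|D-1\|\le\eta$.

\paragraph{Alice is almost deterministic}
Let $\pi_c$ be the probability that two independent draws of $w$, given $c$, are different. Since the code is balanced, $\avg_tm_t(c)^2\le1-\pi_c/2$. Hence $\avg_c\pi_c\le2\eta$. Let $X_c$ be the most likely value of $w$ given $c$, so that $\Pr[w\ne X_c\mid c]\le\pi_c$.

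Fix a row $r$ and let $y^*(c)=(X_c)_r$. If $\eta$ is small enough, then
\[
\|\bar y_r-y^*\|\le C\eta+2C\sqrt{2\eta}\le\zeta,\qquad\avg_cy^*(c)^2\ge\E w_r^2-3C^2\eta\ge1-4\zeta .
\]
Put $z^*=Hy^*$. By orthogonality,
\begin{equation}\label{eq:star}
\|z_r-z^*\|\le\zeta,\qquad\rms(z^*_g)\le C\text{ for all }g,\qquad\avg_g\rms(z^*_g)^2\ge1-4\zeta .
\end{equation}

\paragraph{Large coordinates carry little weight}
Let $e=\max\{|z_r|-1,0\}$, entrywise. Fix $J\in\A^{2^j}$, and split $[G]$ into $j+1$ sets of size at most $\lceil G/(j+1)\rceil$. In each set, apply Size to the groups on which $\max_{a\in J}e(g,a)>0$, with the maximizing indices and their signs. Summing gives
\begin{equation}\label{eq:max}
\avg_g\max_{a\in J}e(g,a)\le(j+1)(2^{\lceil j/4\rceil}+1)\zeta .
\end{equation}
A uniformly random $J\in\A^{2^j}$ hits the $p/2^j$ largest entries of $e_g$ with probability more than $1/2$. So the entry of rank $p/2^j$ is at most $2\E_J\max_{a\in J}e(g,a)$. Splitting the sorted entries into dyadic ranges, we get
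\[
\rms(e_g)\le\sum_{j=0}^{\log p}2^{1-j/2}\,\E_J\max_{a\in J}e(g,a).
\]
Average over $g$ and use (\ref{eq:max}). The resulting series converges, so $\|e\|=O(\zeta)$, with a constant that depends on neither $p$ nor $C$.

\paragraph{Reading off the clique}
Let $\tilde z$ be $z_r$ clipped to $[-1,1]$. Then $\|\tilde z-z^*\|\le\|e\|+\zeta=O(\zeta)$, and (\ref{eq:star}) gives
\[
\avg_c|z_r(c)|\ge\avg_g\rms(\tilde z_g)^2\ge1-4\zeta-(C+1)\|\tilde z-z^*\|=1-O(1/C)\ge0.99
\]
when $C$ is large. This holds for every row.

For each slot $(r,i)$, the views $(i,a)$ partition $\cC$. So on one of them the average of $|z_r|$ is at least $0.99$. Let $u_{r,i}$ be the signs of $z_r$ on that view. For any two slots, these strings make the left side of Edge at least $1.98>2-1/20+3\zeta$. Hence they are not among the pairs that Edge constrains. In other words, they are within distance $G/40$ of names of two adjacent vertices. Each $u_{r,i}$ is that close to the names of at most one vertex. These $k$ vertices form a clique.
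\end{proof}

\section{Multiplicative hardness}

We prove Theorem \ref{thm:mult}.

\subsubsection*{Construction}

Take a 2CSP from Theorem \ref{thm:raz}, with sides $U,V$ and soundness $\gamma$. Choose a prime $q\ge5/\gamma$ that is at least the alphabet size. Regard the labels as elements of $\F_q$, where the extra elements satisfy no constraint.

Nature draws $(u,t,s,z)\in U\times\F_q^3$ uniformly. Alice chooses $(v,b,\pi,\pi')\in V\times\F_q^3$. Bob chooses an edge $u^Bv^B$ and a point $t^B\in\F_q$. Alice gets $1$ if
\[
(u,v,t)=(u^B,v^B,t^B),\qquad z=\pi t+\pi',\qquad(s-\pi,\,b)\text{ satisfies the constraint on }uv .
\]
Otherwise she gets $0$. Let $c=1/(q|U||V|)$.

\subsubsection*{Completeness}

\begin{lem}
If the 2CSP is satisfiable, then $\OPT\ge c$.
\end{lem}
\begin{proof}
Let $\alpha$ be a satisfying assignment. Sam announces $\pi=s-\alpha(u)$ and $\pi'=z-\pi t$. This signal is independent of $(u,t)$. Alice repeats it, picks $v$ uniformly, and sets $b=\alpha(v)$. She wins whenever the first condition holds, which has probability $c$.
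\end{proof}

\subsubsection*{Soundness}

\begin{lem}
If the 2CSP has value at most $\gamma$, then every posterior has value at most $96\sqrt\gamma\,c$.
\end{lem}
\begin{proof}
Fix a posterior $\mu$ and a strategy $\x$. Draw $(s,z)$ from $\mu$ given $(u,t)$, and $(b,\pi,\pi')$ from $\x$ given $v$, using arbitrary distributions when the condition has probability zero. Let $P(u,v,t)$ be the probability that the last two conditions hold. Alice's payoff against Bob's action $(uv,t)$ is $\mu(u,t)\,\x(v)\,P(u,v,t)$.

We first bound the average $\bar P$ of $P$ over Bob's actions. Let $\delta=\sqrt\gamma$. For each $u$, let $\nu_u$ draw $t$ uniformly and then $(s,z)$ as above. Call $(\pi,\pi')$ \emph{popular at $u$} if $z=\pi t+\pi'$ has probability at least $\delta$ under $\nu_u$. Two distinct lines meet in at most one point, so by Lemma \ref{lem:list} at most $2/\delta$ pairs are popular at $u$. Unpopular pairs contribute at most $\delta$ to $\bar P$.

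Now label each $u$ by $s-\pi$, where $s$ is drawn from $\nu_u$ and $\pi$ comes from a uniformly random popular pair, if there is one. Label each $v$ by $b$ drawn from $\x$ given $v$. In expectation, this labeling satisfies at least a $(\delta/2)(\bar P-\delta)$ fraction of the constraints. Hence $\bar P\le\delta+2\gamma/\delta=3\sqrt\gamma$.

By biregularity and Markov's inequality, at least half of Bob's actions satisfy both $\mu(u,t)\le4/(q|U|)$ and $\x(v)\le4/|V|$. One of these has $P\le2\bar P$, and it holds Alice to $32c\bar P\le96\sqrt\gamma\,c$.
\end{proof}

Since $\gamma>0$ is an arbitrary constant, Theorem \ref{thm:mult} follows.

\begin{thebibliography}{99}\small
\bibitem{AIM14} S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. CCC 2014.
\bibitem{Alt94} I. Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.}, 1994.
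\bibitem{BCKS15} U. Bhaskar, Y. Cheng, Y. K. Ko, C. Swamy. Hardness results for signaling in Bayesian zero-sum and network routing games. arXiv:1512.03543.
\bibitem{CNN11} M. Charikar, A. Newman, A. Nikolov. Tight hardness results for minimizing discrepancy. SODA 2011.
\bibitem{CCDEHT15} Y. Cheng, H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han, S.-H. Teng. Mixture selection, mechanism design, and signaling. arXiv:1508.03679.
\bibitem{Ant26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, 2026.
\bibitem{Din07} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 2007.
\bibitem{Dug14} S. Dughmi. On the hardness of signaling. arXiv:1402.4194.
\bibitem{FK97} U. Feige, J. Kilian. Making games short. STOC 1997.
\bibitem{Gol26} N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136.
\bibitem{HHMS08} K. A. Hansen, T. D. Hansen, P. B. Miltersen, T. B. S{\o}rensen. Approximability and parameterized complexity of minmax values. arXiv:0806.4344.
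\bibitem{IJKW10} R. Impagliazzo, R. Jaiswal, V. Kabanets, A. Wigderson. Uniform direct product theorems: simplified, optimized, and derandomized. \emph{SIAM J. Comput.}, 2010.
\bibitem{KLM19} Karthik C. S., B. Laekhanukit, P. Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 2019.
\bibitem{Lin21} B. Lin. Constant approximating $k$-clique is W[1]-hard. STOC 2021.
\bibitem{MIT26} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem{Mol26} H. Molter. Running-time lower bounds under FPT $\ne$ W[1]. arXiv:2611.26080.
\bibitem{OAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, 2026.
\bibitem{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.
\bibitem{Rot17} T. Rothvoss. Constructive discrepancy minimization for convex sets. \emph{SIAM J. Comput.}, 2017.
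\bibitem{Rub15} A. Rubinstein. Honest signaling in zero-sum games is hard, and lying is even harder. arXiv:1510.04991.
\bibitem{Sid67} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 1967.
\bibitem{SH90} R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory}, 1990.
\bibitem{TWB13} I. Tamo, Z. Wang, J. Bruck. Zigzag codes: MDS array codes with optimal rebuilding. \emph{IEEE Trans. Inform. Theory}, 2013.
\end{thebibliography}

\end{document}
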